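\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Longest Increasing and Decreasing Subsequences]
{The Distribution of the Longest Increasing Subsequence of a Random
Permutation, Given the Longest Decreasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $l_N$ and $d_N$ be the lengths of the longest increasing and decreasing
subsequences of a random permutation of $N$ numbers. Baik, Deift and Johansson
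proved that $l_N$ has Tracy--Widom fluctuations. We prove that this remains
true, with explicit centering and scaling and with convergence of all moments,
conditionally on $d_N=k$, if and only if $k\to\infty$ and $N-k\to\infty$. It is
also true conditionally on $d_N\le k$ whenever $k\to\infty$, however slowly. In
the latter case the Kolmogorov distance to the limit is at most
$C\min(k,\sqrt N)^{-1/3}$ for all $N$ and $k$, which is the exact order when
$k\ge c\sqrt N$. The proof rests on a maximum principle for the discrete
Painlev\'e II equation and on a monotone coupling of conditioned Plancherel
measures.
\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{s-intro}

Choose $\pi$ uniformly from the symmetric group $S_N$, and let $l_N$ and $d_N$
be the lengths of its longest increasing and longest decreasing subsequences.
For instance, $\pi=3\ 1\ 4\ 6\ 2\ 5$ has $l_6=3$ and $d_6=2$. Ulam's problem on
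the size of $l_N$ was solved by Logan and Shepp \cite{LS} and by Vershik and
Kerov \cite{VK}, who showed that $l_N\sim2\sqrt N$. The fluctuations are
described by the Tracy--Widom distribution \cite{TW},
\begin{equation*}
 F(t)=\det(I-K_{\Ai})_{L^2(t,\infty)},\qquad
 K_{\Ai}(\xi,\xi')=\int_0^\infty \Ai(y+\xi)\Ai(y+\xi')\,dy ,
\end{equation*}
whose density is positive and decays faster than exponentially at $\pm\infty$.
The main results of Baik, Deift and Johansson \cite[Theorems 1.1 and 1.2]{BDJ}
are that
\begin{equation}\label{e-BDJ}
 \lim_{N\to\infty}\Prob\Bigl(\frac{l_N-2\sqrt N}{N^{1/6}}\le t\Bigr)=F(t)
 \qquad\text{for all }t\in\R,
\end{equation}
and that all moments converge as well.

This theorem has been refined in several ways. It was extended to the further
rows of the Robinson--Schensted diagram in \cite{Ok}, \cite{BOO}, \cite{Jo2}. The
work of Baik and Jenkins \cite{BJ} gives the error $O(N^{-1/6}\sqrt{\log N})$ in
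\eqref{e-BDJ}, and Bornemann \cite{Bn} obtained an asymptotic expansion under a
hypothesis on the complex zeros of a generating function. These results concern
the uniform measure on all of $S_N$, for which $d_N$ lies within $O(N^{1/6})$
of $2\sqrt N$.

At the other extreme are the permutations with $d_N\le k$ for a fixed $k$, that
is, those which avoid the pattern $k+1,k,\dots,1$. Regev \cite{Re} showed that
their number is $k^{2N+o(N)}$, and found its exact asymptotics. \'Sniady
\cite{Sn} proved that for such permutations $(l_N-N/k)/\sqrt N$ converges in law
to a multiple of the largest eigenvalue of a traceless $k\times k$ GUE matrix
(see \cite{DHW} for $k=2$).

In this paper we treat every $k$. Note that the event $d_N\le k$ has probability
at most $e^{-cN}$ as soon as $k\le(2-\epsilon)\sqrt N$ (see \cite{DZ}), so that
the conditional law is out of the reach of error estimates in \eqref{e-BDJ}.

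\bigskip
For integers $M,k\ge1$ set
\begin{equation}\label{e-const}
\begin{gathered}
 \kappa=\min(k,2\sqrt M),\qquad a=\sqrt{\frac M2+\frac{\kappa^2}8},\\
 m=\frac M\kappa-\frac\kappa4+2a,\qquad
 \sigma=a^{1/3}\Bigl(\frac12+\frac a\kappa\Bigr)^{2/3}.
\end{gathered}
\end{equation}
If $k\ge2\sqrt M$, then $m=2\sqrt M$ and $\sigma=M^{1/6}$.

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Let either
\begin{enumerate}
\item[(i)] $1\le k\le N$, $\mathcal E=\{d_N\le k\}$ and $M=N$, or
\item[(ii)] $1\le k<N$, $\mathcal E=\{d_N=k\}$ and $M=N-k$.
\end{enumerate}
Then
\begin{equation*}
 \sup_{t\in\R}\Bigl|\Prob\Bigl(\frac{l_N-m}{\sigma}\le t\Bigm|\mathcal E\Bigr)
 -F(t)\Bigr|\le C\kappa^{-1/3}.
\end{equation*}
\end{thm}

\begin{thm}\label{thm2}
In both cases of Theorem \ref{thm1}, if $k\to\infty$ and $M\to\infty$ in any
manner, then for $p=1,2,\dots$,
\begin{equation*}
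 \E\Bigl(\Bigl(\frac{l_N-m}{\sigma}\Bigr)^p\Bigm|\mathcal E\Bigr)
 \to\int_{-\infty}^\infty t^p\,dF(t).
\end{equation*}
\end{thm}

Taking $k=N$ in case (i), we recover the two theorems of \cite{BDJ}, with the
error $O(N^{-1/6})$. Whenever $k\ge c\sqrt M$, the order of the bound in Theorem
\ref{thm1} cannot be improved, because $(l_N-m)/\sigma$ then lies on a lattice
of spacing $1/\sigma\asymp\kappa^{-1/3}$. We do not claim that the rate is
optimal for $k=o(\sqrt M)$. The range of $k$, however, is optimal, and we can
also say exactly when the value of $d_N$ has no effect on \eqref{e-BDJ}.

\begin{cor}\label{cor}
Let $N\to\infty$, and condition on $d_N=k$, where $k=k(N)\in\{1,\dots,N\}$.
\begin{enumerate}
\item[(i)] Some affine normalization of $l_N$ converges in law to $F$ if and only
if $k\to\infty$ and $N-k\to\infty$.
\item[(ii)] $(l_N-2\sqrt N)/N^{1/6}$ converges in law to $F$ if and only if
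$(2\sqrt N-k)_+=o(N^{1/3})$ and $k=o(N^{2/3})$.
\end{enumerate}
\end{cor}

The proof permits a finer conditioning. Let $\lambda$ be the Young diagram
attached to $\pi$ by the Robinson--Schensted correspondence (see \cite{Ro}). Its
first row has length $l_N$ and its first column has length $d_N$. By Greene's
theorem, the first $j$ columns together have the size of the largest union of
$j$ decreasing subsequences. Let $r\ge0$. For $r\ge1$, let $\mathcal E$ be the
event that the first $r$ columns have prescribed lengths
$k_1\ge\dots\ge k_r=k\ge1$, and for $r=0$ let $\mathcal E=\{d_N\le k\}$. Put
$M=N-k_1-\dots-k_r$ and assume $M\ge1$. The two cases of Theorem \ref{thm1} are
$r=0$ and $r=1$.

\begin{thm}\label{thm3}
With an absolute constant $C$, and with the notation \eqref{e-const},
\begin{equation*}
 \sup_{t\in\R}\Bigl|\Prob\Bigl(\frac{l_N-m}{\sigma}\le t\Bigm|\mathcal E\Bigr)
 -F(t)\Bigr|\le C(r+1)\kappa^{-1/3}.
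\end{equation*}
If $\kappa\to\infty$ and $r=o(\kappa^{1/3})$, then, conditionally on
$\mathcal E$, all moments of $(l_N-m)/\sigma$ converge to those of $F$, and for
each fixed $j$ the vector $((\lambda_i-m)/\sigma)_{i\le j}$ converges in law to
the $j$ largest points of the determinantal process with kernel $K_{\Ai}$.
\end{thm}

\bigskip
We now describe the method. The probability of a diagram $\lambda$ with $N$
boxes is $N!\,\Omega(\lambda)^2$, where $1/\Omega(\lambda)$ is the product of its
hook lengths. On $\mathcal E$, delete the first $r$ columns of $\lambda$. What
remains is an arbitrary diagram $\mu$ with $M$ boxes and at most $k$ rows. Set
\begin{equation*}
 h_i=\mu_i+k-i\quad(1\le i\le k),\qquad
 q(x)=\prod_{j=1}^r(x+c_j),\quad c_j=k_j-k+r-j+1\ge1 .
\end{equation*}
The box $(i,j)$ with $i\le k$, $j\le r$ has hook length $h_i+c_j$, and the hooks
in the rows below the $k$-th do not depend on $\mu$. By the Frobenius--Young
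formula $\Omega(\mu)=\prod_{i<j}(h_i-h_j)/\prod h_i!$. Keep the prescribed
columns fixed, and write $\Prob_M$ for the conditional law of $\mu$. Then, for
every $\theta>0$, $\Prob_M$ is the law, given $|\mu|=M$, of the Poissonized
measure
\begin{equation}\label{e-gas}
 \Prob^\theta(\mu)\propto\prod_{i<j}(h_i-h_j)^2\prod_{i=1}^k\frac{w(h_i)}{q(h_i)^2},
 \qquad w(x)=\frac{\theta^{2x}}{\Gamma(x+1)^2}.
\end{equation}
The Coulomb gas with weight $w$ appears in the Appendix of \cite{BDJ}.

Edge universality for discrete ensembles of this type is studied in \cite{BKMM}
and \cite{GH}, in the regime where the equilibrium measure has a fixed regular
limit. Here $k/\theta$ may tend to $0$, to $\infty$, or to the critical value
$2$, and we need estimates which are uniform in all of these cases. We obtain
them from the recurrence coefficients of $w$, which are governed by the discrete
Painlev\'e II equation (\cite{PS}, \cite{VF}). The idea of treating a correlation
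kernel as a spectral projection of a Jacobi matrix is taken from Borodin and
Olshanski \cite{BO}.

To return to fixed size we follow Johansson \cite{Jo1} in using monotonicity in
$M$. After conditioning, this no longer follows by inserting a letter in the
permutation, and we prove it by coupling Markov chains that move one box at a
time. A chain of this kind is also used in Li's recent proof \cite{Li} that the
law of $l_N$ is log-concave.

Section \ref{s-dP} contains the estimates for the discrete Painlev\'e II
equation. They are used in Section \ref{s-edge} to find the asymptotics of the
orthogonal polynomials, and these are applied to \eqref{e-gas} in Section
\ref{s-pois}. Section \ref{s-dep} deals with de-Poissonization, and the theorems
are proved in Section \ref{s-pf}.

\bigskip
\textbf{Notational remarks}: $\N=\{0,1,\dots\}$, $t_\pm=\max(\pm t,0)$, and
$\Delta^2u_n=u_{n+1}-2u_n+u_{n-1}$. The trace and Hilbert--Schmidt norms are
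$\|\cdot\|_1$ and $\|\cdot\|_2$. The positive constants $C,c$, and those implied
by $O(\cdot)$, are absolute and may change from line to line; $C_p$ depends only
on $p$.

\section{{\bf The Discrete Painlev\'e II Equation}}\label{s-dP}

Let $p_n$ be the orthonormal polynomials, with positive leading coefficients,
for the weight $w$ on $\N$. As $w$ has exponential moments, the functions
$\psi_n=p_n\sqrt w$ form an orthonormal basis of $\ell^2(\N)$. Let $J$ be
multiplication by $x$, so that
\begin{equation*}
 J\psi_n=a_{n+1}\psi_{n+1}+b_n\psi_n+a_n\psi_{n-1},\qquad a_0=0 .
\end{equation*}
The formulae in the next Lemma are known \cite{VF}. We include a proof because
we also need the signs.

\begin{lem}\label{lem-rec}
There are numbers $\alpha_0=1$ and $0<\alpha_n<1$, $n\ge1$, with
$\alpha_n\to0$, such that
\begin{gather}
 a_n^2=\theta^2(1-\alpha_n^2),\qquad b_n=n+\theta\alpha_n\alpha_{n+1},\label{e-ab}\\
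 \theta(1-\alpha_n^2)(\alpha_{n+1}+\alpha_{n-1})=n\alpha_n,\qquad n\ge1.\label{e-dP}
\end{gather}
\end{lem}

\begin{proof}
The isometry $\psi\mapsto\sum_x\psi(x)z^x$ into $L^2$ of the unit circle takes
$x(x-1)\cdots(x-j+1)\sqrt{w(x)}$ to $(\theta z)^je^{\theta z}$. Hence it takes
$\psi_n$ to $\gamma_n\Phi_n(z)e^{\theta z}$, where $\gamma_n>0$ and $\Phi_n$ is
the monic orthogonal polynomial for the weight $|e^{\theta z}|^2$ used in
\cite{BDJ}. On the polynomial factor, $J$ acts as $z\frac d{dz}+\theta z$.

Set $\alpha_n=(-1)^n\Phi_n(0)$. Since $\psi_n(0)=\gamma_n\Phi_n(0)$ and the zeros
of $p_n$ are positive, $\alpha_n>0$. The Szeg\H o recursion
$\Phi_{n+1}(z)=z\Phi_n(z)+\Phi_{n+1}(0)z^n\Phi_n(1/z)$ (see \cite{Sz}) gives
\begin{equation*}
 \gamma_n^2/\gamma_{n+1}^2=1-\alpha_{n+1}^2,\qquad
 \langle z\Phi_n,\Phi_n\rangle=\alpha_n\alpha_{n+1}\|\Phi_n\|^2 .
\end{equation*}
This proves \eqref{e-ab}. Also $\alpha_n\to0$, because $\gamma_n$ increases and
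$\sum_n\psi_n(0)^2=1$. The three-term recurrence now reads
$z\Phi_n'+\theta z\Phi_n=\theta\Phi_{n+1}+b_n\Phi_n+\theta(1-\alpha_n^2)\Phi_{n-1}$,
and at $z=0$ this is \eqref{e-dP}.
\end{proof}

\begin{lem}\label{lem-alpha}
Let $\tau_n=1-n/(2\theta)$. For all sufficiently large $\theta$ and all $n\ge0$,
\begin{equation}\label{e-alpha}
 |\alpha_n^2-(\tau_n)_+|\le\frac{C\theta^{-4/3}}{(\tau_n)_++\theta^{-2/3}},
 \qquad |\alpha_{n+1}-\alpha_n|\le C\theta^{-2/3}.
\end{equation}
\end{lem}

\begin{proof}
Write \eqref{e-dP} as
\begin{equation}\label{e-ell}
 \alpha_n^2-\tau_n=(1-\alpha_n^2)\frac{\Delta^2\alpha_n}{2\alpha_n},
\end{equation}
and let $\delta=D\theta^{-2/3}$, where $D\ge1$ is a large constant.

For the upper bound take $g(\tau)=(\tau_+^2+\delta^2)^{1/4}$ and
$g_n=g(\tau_n)$. This function is $C^1$, with $g''\le\delta^2/(2g^7)$ and
$g^6\ge\delta^3$. Hence, for $D$ large,
\begin{equation*}
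 \frac{\Delta^2g_n}{g_n}\le\frac{C\delta^2}{\theta^2g_n^8}
 \le\frac{C\delta^2}{D^3g_n^2}\le\frac{\delta^2}{2g_n^2}\le g_n^2-\tau_n .
\end{equation*}
Suppose $\sup_n\alpha_n/g_n>1$. Since $g_0>1$ and $\alpha_n\to0$, the supremum
is attained at some $n\ge1$. There $\Delta^2\alpha_n/\alpha_n\le\Delta^2g_n/g_n$,
and \eqref{e-ell} gives $\alpha_n\le g_n$, a contradiction. Thus
$\alpha_n^2\le g_n^2\le(\tau_n)_++\delta^2/((\tau_n)_++\delta)$.

For the lower bound take $g(\tau)=\sqrt\tau(1-\delta^2/\tau^2)^2$ for
$\tau>\delta$, and $g=0$ otherwise. For a small absolute $c$, this function is
convex on $(-\infty,(1+2c)\delta]$. Moreover $|g''|\le C\tau^{-3/2}$ for
$\tau>\delta$, and $g\ge\sqrt\tau/C$ for $\tau\ge(1+c)\delta$. So if
$\tau_n>\delta$ and $D$ is large,
\begin{equation*}
 \frac{\Delta^2g_n}{g_n}\ge-\frac C{\theta^2\tau_n^2}\ge-\frac{\delta^2}{\tau_n}
 \ge g_n^2-\tau_n .
\end{equation*}
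A maximum of $g_n/\alpha_n$ larger than $1$ would occur at some $n\ge1$, and
would contradict \eqref{e-ell} as before. Therefore
$\alpha_n^2\ge\tau_n-4\delta^2/\tau_n$ for $\tau_n>\delta$. This proves the first
inequality in \eqref{e-alpha}.

The second inequality follows from the first when $\tau_n\ge\frac12$. For
$-\delta\le\tau_n\le\frac12$, the first inequality and \eqref{e-ell} give
$|\Delta^2\alpha_n|\le C/\theta$. With $j=\lfloor\theta^{1/3}\rfloor$ we also have
$|\alpha_{n+j}-\alpha_n|\le|\alpha_{n+j}^2-\alpha_n^2|^{1/2}\le C\theta^{-1/3}$.
Hence, for $-\delta/2\le\tau_n\le\frac12$,
\begin{equation*}
 |\alpha_{n+1}-\alpha_n|\le C\theta^{-1/3}/j+Cj/\theta\le C\theta^{-2/3}.
\end{equation*}
Where $\tau_n\le0$, the sequence $\alpha_n$ is convex by \eqref{e-ell} and tends
to $0$, so $|\alpha_{n+1}-\alpha_n|$ decreases.
\end{proof}

\section{{\bf Asymptotics of $\psi_n(x)$ at the Edge}}\label{s-edge}

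In this Section and the next the parameters are $k$ and $\theta$. For real
$n\ge0$ let
\begin{equation*}
 \bar a(n)=\sqrt{\theta\min(n,2\theta)/2},\qquad
 e(n)=n+2\theta-\frac{(\theta-\bar a(n))^2}{\theta}.
\end{equation*}
The function $e$ is concave, with
$e'(n)=\frac12+\sqrt{\theta/(2\min(n,2\theta))}$. Set
\begin{equation}\label{e-par}
\begin{gathered}
 \kappa=\min(k,2\theta),\qquad a=\bar a(k),\qquad E=e(k)-\tfrac12,\\
 \rho=(a/e'(k))^{1/3},\qquad \sigma=a/\rho^2=\rho\,e'(k).
\end{gathered}
\end{equation}
(These agree with \eqref{e-const} for a suitable $\theta$; see Section
\ref{s-pf}.) Since $e'(k)=\frac12+a/\kappa$ and $\kappa/2\le a\le\theta\le E$,
\begin{equation}\label{e-sizes}
 \frac\kappa2\le\rho^3\le\kappa,\qquad \sigma\ge\rho,\qquad
 \sigma\ge c\theta^{1/3},\qquad \frac\sigma E\le\frac1{\rho^2},\qquad
 \frac{\sigma^2}E\le\frac C\rho .
\end{equation}
We assume throughout that $\kappa$ is sufficiently large (depending on $p$, in
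statements involving $C_p$). Let
\begin{equation*}
 y_n=\frac{k-n-\frac12}\rho,\qquad \xi_x=\frac{x-E}\sigma,\qquad Y=\rho^\epsilon,
\end{equation*}
where $\epsilon\le1/10$ is a positive absolute constant, fixed in the proof of
Lemma \ref{lem-airy}.

Put $V_n=a_n+b_n+a_{n+1}$, $A_n=a_n/a$ and $W_n=(E-V_n)/\sigma$. In the basis
$\psi_n$, the operator $H=(E-J)/\sigma$ takes the form
\begin{equation}\label{e-H}
 (Hu)_n=-\rho^2\bigl[A_{n+1}(u_{n+1}-u_n)-A_n(u_n-u_{n-1})\bigr]+W_nu_n .
\end{equation}
In particular $\langle u,Hu\rangle\ge\sum W_n|u_n|^2$ for finitely supported $u$.

\begin{lem}\label{lem-coef}
\begin{enumerate}
\item[(i)] $W_n\ge y_n-1$ for all $n$, and $A_n\le2$ if $y_n\ge-10Y$.
\item[(ii)] If $|y_n|\le10Y$, then
$W_n=y_n+O(Y^2\rho^{-2})$, $A_n=1+O(Y\rho^{-2})$ and $A_{n+1}-A_n=O(\rho^{-2})$.
\item[(iii)] If $|n-k|\le\kappa/2$, then $a_n+a_{n+1}+|b_n-E|\le Ca$.
\end{enumerate}
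\end{lem}

\begin{proof}
We have $\bar a(n)^2=\theta^2(1-(\tau_n)_+)$ and
$\theta-\bar a(n)\le\theta(\tau_n)_+$. Thus Lemma \ref{lem-alpha} gives, for
$n\ge1$,
\begin{equation*}
 |a_n-\bar a(n)|\le C\theta^{1/3}\le Ca\rho^{-2},\qquad
 \frac{\theta-\bar a(n)}{\theta}\,|a_n-\bar a(n)|\le\frac{C\theta^{2/3}}{\bar a(n)} .
\end{equation*}
The first inequality implies all the statements on $A_n$ and $a_n$. By
\eqref{e-ab},
\begin{align*}
 V_n&=n+2\theta-\frac{(\theta-a_n)^2+(\theta-a_{n+1})^2}{2\theta}
 -\frac\theta2(\alpha_{n+1}-\alpha_n)^2\\
 &=\frac{e(n)+e(n+1)-1}2+O\Bigl(\frac{\theta^{2/3}}{\bar a(n+1)}\Bigr).
\end{align*}
The error is always $O(\theta^{1/6})=o(\sigma)$, so (i) follows from the
concavity of $e$. For $|n-k|\le\kappa/2$ the error is $O(\sigma\rho^{-2})$, and
$e'(n)/e'(k)=1+O(|n-k|/\kappa)$. This gives the rest of (ii) and (iii).
\end{proof}

\begin{lem}\label{lem-out}
\begin{enumerate}
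\item[(i)] If $y_n\ge4Y$, then $\sum_{\xi_x\ge-Y}\psi_n(x)^2\le Ce^{-cy_n}$.
\item[(ii)] If $n<k$ and $t\ge Y$, then
$\sum_{\xi_x>t}\psi_n(x)^2\le C_p\,t^{-p}e^{-cy_n}$ for every $p\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_n=\psi_n(x)$, where $x\ge0$ may be real. Then $u_0>0$, and summing the
recurrence gives
\begin{equation}\label{e-flux}
 \rho^2A_{n+1}(u_{n+1}-u_n)=\sum_{j\le n}(W_j+\xi_x)u_j .
\end{equation}
Suppose that $y_{n+i}\ge-10Y$, and that $W_j+\xi_x\ge B>0$ for all $j\le n+i$.
By induction $u_0<u_1<\dots<u_{n+i}$, and then \eqref{e-flux} gives
\begin{equation}\label{e-grow}
 u_{n+i}\ge\Bigl(1+\frac{Bi^2}{4\rho^2}\Bigr)u_n .
\end{equation}
For (i), apply \eqref{e-grow} $\lfloor y_n/4\rfloor$ times with $B=1$ and
$i=\lceil\rho\rceil$. The index $n'$ reached does not depend on $x$, and
$\sum_x\psi_{n'}(x)^2=1$. For (ii), do the same, and then apply \eqref{e-grow}
$p$ more times with $B=t/2$ and $i=\lfloor\rho/p\rfloor$.
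\end{proof}

\begin{lem}\label{lem-airy}
If $|\xi_x|\le Y$ and $|y_n|\le4Y$, then
\begin{equation*}
 \sqrt{\sigma\rho}\;\psi_n(x)=\Ai(y_n+\xi_x)+O\bigl(\rho^{-1}e^{-(y_n+\xi_x)_+}\bigr).
\end{equation*}
\end{lem}

\begin{proof}
The recurrence determines $\psi_n(x)$ up to a factor depending on $x$. We show
that the logarithm of this factor is almost a polynomial, and then identify it
from a finite number of averages.

\medskip
\emph{Step 1: the dependence on $n$.} In this step the exponents $C$ in $Y^C$ do
not depend on $\epsilon$. Let $x=E+\sigma\xi$ be real, with $|\xi|\le2Y$. Set
\begin{equation*}
 u_n=\psi_n(x),\quad X_n=\bigl(u_n,\rho A_n(u_n-u_{n-1})\bigr),\quad
 z_n=y_n+\xi,\quad \omega_n=e^{-\frac23(z_n)_+^{3/2}} .
\end{equation*}
Writing $X_n=(u_n,v_n)$, the recurrence is
\begin{equation*}
 v_{n+1}=v_n+\rho^{-1}(W_n+\xi)u_n,\qquad
 u_{n+1}=u_n+(\rho A_{n+1})^{-1}v_{n+1}.
\end{equation*}
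For $g=\Ai,\Bi$ let $G^g_n=(g(z_n),\rho(g(z_n)-g(z_{n-1})))$. For
$|y_n|\le7Y$ we have $|G^{\Ai}_n|\le Y^C\omega_n$, $|G^{\Bi}_n|\le Y^C/\omega_n$
and $\det(G_n^{\Ai},G_n^{\Bi})=-1/\pi+O(Y^C/\rho)$. By Taylor's formula and Lemma
\ref{lem-coef} (ii), these two vectors satisfy the recurrence with errors at most
$Y^C\rho^{-3}\omega_n$ and $Y^C\rho^{-3}/\omega_n$, respectively.

Write $X_n=\beta_nG^{\Ai}_n+\beta'_nG^{\Bi}_n$ and
$S_n=|\beta_n|+\omega_n^{-2}|\beta'_n|$. For small $\epsilon$ it follows that
\begin{equation*}
 |\beta_{n+1}-\beta_n|+\omega_n^{-2}|\beta'_{n+1}-\beta'_n|\le Y^C\rho^{-3}S_n .
\end{equation*}
Start from an index $n_*$ with $6Y-1\le y_{n_*}\le6Y$. Since $\omega_n$ is
nondecreasing and there are $O(Y\rho)$ steps, for $n\ge n_*$ and $y_n\ge-4Y$ we
get $S_n\le2S_{n_*}$ and
\begin{equation*}
 |\beta_n-\beta_{n_*}|+\omega_n^{-2}|\beta'_n-\beta'_{n_*}|\le Y^C\rho^{-2}S_{n_*}.
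\end{equation*}
By \eqref{e-flux} both entries of $X_{n_*}$ are positive, while those of
$G^{\Bi}_{n_*}$ have opposite signs. So there is no cancellation in Cramer's rule,
$\beta_{n_*}\ge Y^{-C}|X_{n_*}|/\omega_{n_*}$, and therefore
$S_{n_*}\le Y^C\beta_{n_*}$. For $|y_n|\le4Y$ we have
$\omega_n^{-2}|\beta'_{n_*}|\le e^{-Y}S_{n_*}$. Altogether
\begin{equation*}
 u_n=\beta_{n_*}\bigl(\Ai(z_n)+O(Y^C\rho^{-2}\omega_n)\bigr),\qquad|y_n|\le4Y .
\end{equation*}
Choose $n_0$ with $4Y-1\le y_{n_0}\le4Y$, and define $L(\xi)$ by
\begin{equation*}
 \sqrt{\sigma\rho}\;\psi_{n_0}(E+\sigma\xi)=e^{L(\xi)}\Ai(y_{n_0}+\xi).
\end{equation*}
Since $\Ai(z_{n_0})\ge Y^{-C}\omega_{n_0}$, we may now fix $\epsilon$ so small
that
\begin{equation}\label{e-shape}
 \sqrt{\sigma\rho}\;\psi_n(x)=e^{L(\xi)}\bigl(\Ai(z_n)+O(\rho^{-1}\omega_n)\bigr),
 \qquad |y_n|\le4Y .
\end{equation}
It remains to prove that $L=O(1/\rho)$ on $[-Y,Y]$.

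\medskip
\emph{Step 2: smoothness of $L$.} Let $x_1>x_2>\cdots$ be the zeros of $p_{n_0}$.
Up to a constant,
\begin{equation*}
 L(\xi)=\tfrac12\log w(x)+\sum_j\log(x-x_j)-\log\Ai(y_{n_0}+\xi).
\end{equation*}
The $x_j$ are the eigenvalues of $J$ compressed to the span of
$\psi_0,\dots,\psi_{n_0-1}$. By \eqref{e-H}, Lemma \ref{lem-coef} (i) and the
min-max principle, $(x-x_j)/\sigma\ge Y+j/\rho$. Fix an integer
$\nu\ge2+2/\epsilon$. The $\nu$-th derivatives in $\xi$ of the three terms are
$O(\sigma^\nu/E^{\nu-1})$, $O(\rho Y^{1-\nu})$ and $O(Y^{3/2-\nu})$, the last by
Cauchy's estimate. In view of \eqref{e-sizes},
\begin{equation}\label{e-smooth}
 |L^{(\nu)}(\xi)|\le C/\rho,\qquad|\xi|\le2Y .
\end{equation}

\medskip
\emph{Step 3: averages of $e^{2L}$.} Let $\cA=-d^2/dz^2+z$ on $L^2(\R)$. The
unitary transform $\hat f(\eta)=\int f(z)\Ai(z+\eta)\,dz$ takes $\cA$ to
multiplication by $-\eta$. Fix a nonzero $f\ge0$ in $C_c^\infty(1,2)$, so that
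$\hat f>0$ on $[0,1]$. Fix also $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on
$[-\frac12,\frac12]$.

Let $|\xi^0|\le Y$, and now put $z_n=y_n+\xi^0$. For a Schwartz function $g$
define
\begin{equation*}
 g^\sharp=\rho^{-1/2}\sum_n\zeta(z_n/Y)\,g(z_n)\,\psi_n .
\end{equation*}
By \eqref{e-H} and Lemma \ref{lem-coef} (ii), there is a fixed Schwartz norm
$\|\cdot\|_{\mathcal S}$ such that
\begin{equation*}
 \|(H+\xi^0)g^\sharp-(\cA g)^\sharp\|
 +|\langle f^\sharp,g^\sharp\rangle-\langle f,g\rangle|\le\|g\|_{\mathcal S}/\rho .
\end{equation*}
(The terms containing derivatives of $\zeta$ live on $|z|\ge\rho^\epsilon/2$, and
are absorbed by the decay of $g$.) On the Fourier side, $e^{is\cA}$ is a
translation followed by multiplication by a unimodular function with polynomial
phase. Hence $\|e^{is\cA}f\|_{\mathcal S}\le C(1+|s|)^C$, and Duhamel's formula
gives
\begin{equation*}
 \|e^{is(H+\xi^0)}f^\sharp-(e^{is\cA}f)^\sharp\|\le C(1+|s|)^C/\rho,\qquad s\in\R .
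\end{equation*}
Let $G\ge0$ be a fixed nonzero function in $C_c^\infty(0,1)$. By Fourier
inversion,
\begin{equation*}
 \langle f^\sharp,G(-H-\xi^0)f^\sharp\rangle=\int G\hat f^{\,2}\,d\eta+O(1/\rho).
\end{equation*}
Evaluate the left side by \eqref{e-shape}, and replace the integral by a Riemann
sum of mesh $1/\sigma\le1/\rho$. With $\eta_x=\xi_x-\xi^0$, we obtain
\begin{equation*}
 \sum_{x\in\N}G(\eta_x)\hat f(\eta_x)^2e^{2L(\xi_x)}
 =(1+O(1/\rho))\sum_{x\in\N}G(\eta_x)\hat f(\eta_x)^2 .
\end{equation*}
By continuity, $L(\xi^0+\eta)=O(1/\rho)$ for some $\eta$ in the convex hull of the
support of $G$.

Apply this to $\nu$ fixed functions $G$ supported in disjoint closed
subintervals of $(0,1)$. We find $\nu$ uniformly separated points of
$[\xi^0,\xi^0+1]$ at which $L=O(1/\rho)$. Lagrange interpolation and
\eqref{e-smooth} give $L(\xi^0)=O(1/\rho)$.
\end{proof}

\section{{\bf Asymptotics of the Poissonized Distribution}}\label{s-pois}

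Assume in this Section that $r\le\rho$. The measure \eqref{e-gas} is an orthogonal
polynomial ensemble. Thus the $h_i$ form a determinantal process whose kernel $K$
is the orthogonal projection onto $\{p\sqrt w/q:\deg p<k\}$. Let $P_j$ be the
projection onto the span of $\psi_0,\dots,\psi_{j-1}$. The range of $K$ contains
that of $P_{k-r}$, so
\begin{equation*}
 K=P_{k-r}+R,
\end{equation*}
where $R$ is a projection of rank $r$.

\begin{lem}\label{lem-R}
If $\xi_x\ge-Y$, then $R(x,x)\le C\sum_{n=k-2r}^{k-1}\psi_n(x)^2$. Also
$\|(J-E)v\|\le Ca$ for every unit vector $v$ in the range of $R$.
\end{lem}

\begin{proof}
Let $g=qv/\|qv\|$. It lies in the range of $P_k$, and
$\langle qv,\psi_n\rangle=\langle v,q\psi_n\rangle=0$ for $n<k-2r$. So $g$ is a
combination of the $\psi_n$ with $k-2r\le n<k$. By Lemma \ref{lem-coef} (i),
$\langle g,Jg\rangle\le E+\sigma$. As $q^{-2}$ is convex and decreasing on
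$[0,\infty)$, Jensen's inequality gives $\|g/q\|\ge1/q(E+\sigma)$. Hence
\begin{equation}\label{e-vg}
 |v(x)|\le\frac{q(E+\sigma)}{q(x)}|g(x)|
 \le\max\Bigl(1,\frac{E+\sigma+1}{x+1}\Bigr)^r|g(x)| .
\end{equation}
For $\xi_x\ge-Y$ the factor is at most $(1+CY\rho^{-2})^r\le C$. Since $R(x,x)$
is the supremum of $|v(x)|^2$, the first statement follows from the
Cauchy--Schwarz inequality.

Let $D_x=|x-E|/a$ and $j=\lfloor\kappa/4\rfloor$. By Lemma \ref{lem-coef} (iii),
$\sum_xD_x^{2j}|g(x)|^2\le C_0^{2j}$ for an absolute $C_0\ge1$. If $D_x\ge1$, the
factor in \eqref{e-vg} is at most $(4\kappa D_x^2)^r$. Indeed, it is at most $3^r$
for $x\ge E/2$. For $x<E/2$ it is at most $(2E)^r$, and
$2E\le\kappa E^2/a^2\le4\kappa D_x^2$. Therefore
\begin{equation*}
 \sum_{D_x>2C_0}D_x^2|v(x)|^2\le(4\kappa)^{2r}(2C_0)^{4r+2}4^{-j}\le1,
\end{equation*}
because $r\le\kappa^{1/3}$. This proves the second statement.
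\end{proof}

\begin{lem}\label{lem-size}
Under $\Prob^\theta$,
\begin{equation*}
 \E|\mu|=\kappa\theta-\kappa^2/4+O((r+1)a),\qquad \Var|\mu|\le C(r+1)a^2 .
\end{equation*}
\end{lem}

\begin{proof}
We have $|\mu|=\sum h_i-k(k-1)/2$. For $r=0$ its mean is
$\sum_{n<k}(b_n-n)=\theta\sum_{n<k}\alpha_n\alpha_{n+1}$. If $k\le2\theta$, this is
$k\theta-k^2/4+O(k)$ by Lemma \ref{lem-alpha}. The sum increases with $k$, and its
limit is the mean size $\theta^2$ under the Poissonized Plancherel measure. So it
equals $\theta^2+O(\theta)$ for $k>2\theta$. For $r\ge1$ the mean changes by
$\tr((K-P_k)(J-E))$, which is $O(ra)$ by Lemmas \ref{lem-coef} (iii) and
\ref{lem-R}.

The variance is $\|(I-K)(J-E)K\|_2^2$. This operator annihilates $\psi_n$ for
$n<k-r-1$, and the same two Lemmas bound it on $\psi_{k-r-1}$ and on the range
of $R$.
\end{proof}

\begin{lem}\label{lem-phi}
Let $\chi_i=(h_i-E)/\sigma$.
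\begin{enumerate}
\item[(i)] $\sup_t|\Prob^\theta(\chi_1\le t)-F(t)|\le C(r+1)/\rho$.
\item[(ii)] For $t\ge1$,
\begin{equation*}
 \Prob^\theta(\chi_1>t)\le C_p\,t^{-p},\qquad
 \Prob^\theta(\chi_1\le-t)\le Ce^{-c\min(t,Y)^{3/2}} .
\end{equation*}
\item[(iii)] If $(r+1)/\rho\to0$, then $(\chi_1,\dots,\chi_j)$ converges in law
to the $j$ largest points of the process with kernel $K_{\Ai}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $t\ge-Y$ is one of the lattice points $\xi_x$. Embed
$\ell^2(\{x:\xi_x>t\})$ isometrically in $L^2(t,\infty)$, as the functions
constant on the cells $(\xi_x-1/\sigma,\xi_x]$. Write $\tilde K$ and $\tilde P_j$
for the images of the compressions of $K$ and $P_j$. Then
$\Prob^\theta(\chi_1\le t)=\det(I-\tilde K)$.

We have $\tilde P_k=T^*T$, where $T:L^2(t,\infty)\to L^2(0,\infty)$ has the kernel
$T(y,\xi)=\sqrt{\sigma\rho}\,\psi_n(x)$ for $\xi$ in the cell of $x$ and
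$|y-y_n|<1/(2\rho)$, and $T(y,\xi)=0$ for $y>k/\rho$. Likewise
$K_{\Ai}=T_\infty^*T_\infty$ with $T_\infty(y,\xi)=\Ai(y+\xi)$. Lemmas
\ref{lem-out} and \ref{lem-airy} give
\begin{equation}\label{e-HS}
 \|T-T_\infty\|_2\le C(1+t_-)^2/\rho,\qquad \|T_\infty\|_2\le C(1+t_-).
\end{equation}
The same Lemmas, together with Lemma \ref{lem-R}, give
\begin{equation*}
 \|\tilde K-\tilde P_k\|_1\le C\sum_{n=k-2r}^{k-1}\sum_{\xi_x>t}\psi_n(x)^2
 \le Cr(1+t_-)/\rho .
\end{equation*}
Consequently
\begin{equation}\label{e-trace}
 \|\tilde K-K_{\Ai}\|_1\le C(r+1)(1+t_-)^3/\rho .
\end{equation}

The trace of $K_{\Ai}$ on $L^2(t,\infty)$ is asymptotic to
$\frac2{3\pi}t_-^{3/2}$ as $t\to-\infty$. As
$\tr\tilde K\ge\tr\tilde P_{k-r}\ge\|1_{\{y>2\}}T\|_2^2$, it follows from
\eqref{e-HS} that both $\tr K_{\Ai}$ and $\tr\tilde K$ are at least
$ct_-^{3/2}-C$. For a trace class operator $0\le Q\le I$, the adjugate
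$\det(I-Q)(I-Q)^{-1}$ has norm at most $e^{1-\tr Q}$. Differentiating the
determinant along the segment from $K_{\Ai}$ to $\tilde K$, we find
\begin{equation*}
 |\det(I-\tilde K)-F(t)|\le Ce^{-ct_-^{3/2}}\|\tilde K-K_{\Ai}\|_1\le C(r+1)/\rho .
\end{equation*}
This extends to all real $t$ by monotonicity, because $F$ is Lipschitz,
$\sigma\ge\rho$ and $F(1-Y)\le C/\rho$. Thus (i) holds.

The second bound in (ii) follows from $\det(I-\tilde K)\le e^{-\tr\tilde K}$. For
the first, Lemma \ref{lem-R} gives
$\Prob^\theta(\chi_1>t)\le C\sum_{n<k}\sum_{\xi_x>t}\psi_n(x)^2$. By Lemmas
\ref{lem-out} and \ref{lem-airy} this is at most
$Ce^{-t}+C_p\,\rho\max(t,Y)^{-p}$ for every $p$, and $\rho=Y^{1/\epsilon}$.

Finally, \eqref{e-trace} implies convergence of the Fredholm determinants which
generate the joint law of the numbers of points in finitely many half-lines.
This proves (iii).
\end{proof}

\section{{\bf De-Poissonization Lemmas}}\label{s-dep}

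The results of this Section hold for all $k$, $r$ and all prescribed columns.
Call a set $\cD$ of diagrams \emph{decreasing} if $\mu\subset\mu'\in\cD$ implies
$\mu\in\cD$.

\begin{lem}\label{lem-mono}
If $\cD$ is decreasing, then $\Prob_{M+1}(\cD)\le\Prob_M(\cD)$ for all $M\ge0$.
\end{lem}

\begin{proof}
We work with the full diagrams $\lambda$, including the prescribed columns. Call
the box $(i,j)$ \emph{free} if $i\le k$ and $j>r$. The diagrams under
consideration differ only in free boxes. For a box $b$ let
\begin{equation*}
 U_b(\lambda)=\Omega(\lambda+b)/\Omega(\lambda),\qquad
 D_b(\lambda)=\Omega(\lambda-b)/\Omega(\lambda),
\end{equation*}
with the value $0$ if $b$ cannot be added, respectively removed. The branching
rules for standard tableaux state that $\sum_bU_b(\lambda)=1$ and
$\sum_bD_b(\lambda)=|\lambda|$.

If $b$ can be added, $U_b(\lambda)$ is the product of $h/(h+1)$ over the hook
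lengths $h$ of the boxes of $\lambda$ in the row and column of $b$. Hook lengths
increase with the diagram. Hence, for $\lambda\subset\lambda'$,
\begin{equation}\label{e-UD}
 U_b(\lambda)\le U_b(\lambda')\quad\text{if }b\notin\lambda',\qquad
 D_b(\lambda)\ge D_b(\lambda')\quad\text{if }b\in\lambda .
\end{equation}
Let $U$ and $D$ be the sums of $U_b$ and $D_b$ over the free boxes. Applying
\eqref{e-UD} to the boxes which are not free, and subtracting from the full sums,
we get
\begin{equation}\label{e-tot}
 U(\lambda)\ge U(\lambda')>0,\qquad D(\lambda)\le D(\lambda').
\end{equation}

Consider the following Markov chain in continuous time. A free box $b$ is removed
from $\lambda$ at rate $D_b(\lambda)$. At the same instant a free box $b'$ is added
to $\nu=\lambda-b$ with probability $U_{b'}(\nu)/U(\nu)$. If
$\tilde\lambda=\nu+b'$, the rate of this move multiplied by $\Omega(\lambda)^2$ is
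$\Omega(\lambda)\Omega(\tilde\lambda)/U(\nu)$, which is symmetric. So $\Prob_M$ is
reversible. The chain is irreducible on diagrams of a given size, because all
free boxes can be moved to the first row.

We couple two chains in states $\lambda$ and $\lambda'=\lambda+b_0$. Each free
$b\in\lambda$ is removed from both at rate $D_b(\lambda')$, as \eqref{e-UD} allows.
By \eqref{e-tot}, the remaining removal rates of $\lambda$ have sum at most
$D_{b_0}(\lambda')$. We may therefore accompany each remaining removal from
$\lambda$ by the removal of $b_0$ from $\lambda'$. At the rate left over, $\lambda'$
alone loses $b_0$ and gains a box, and it then still contains $\lambda$.

When both chains move, the intermediate diagrams satisfy $\nu\subset\nu'$. By
\eqref{e-UD} and \eqref{e-tot}, $U_b(\nu)/U(\nu)\le U_b(\nu')/U(\nu')$ for free
$b\notin\nu'$. So we can arrange that whenever $\nu$ receives a box outside $\nu'$,
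the diagram $\nu'$ receives the same box. Thus the inclusion is preserved at all
times, and the Lemma follows on letting the time tend to infinity.
\end{proof}

The next Lemma is a variant of the de-Poissonization lemmas of \cite{Jo1} and
\cite[Section 8]{BDJ} which does not lose a logarithm.

\begin{lem}\label{lem-dep}
Let $\theta_1<\theta_2$ satisfy $\Prob^{\theta_1}(|\mu|<M)\ge\frac34$ and
$\Prob^{\theta_2}(|\mu|>M)\ge\frac34$. For every decreasing set $\cD$,
\begin{gather}
 |\Prob_M(\cD)-\Prob^{\theta_1}(\cD)|
 \le\tfrac32\bigl(\Prob^{\theta_1}(\cD)-\Prob^{\theta_2}(\cD)\bigr),\label{e-dep1}\\
 \Prob_M(\cD)\le\tfrac43\Prob^{\theta_1}(\cD),\qquad
 \Prob_M(\cD^c)\le\tfrac43\Prob^{\theta_2}(\cD^c).\label{e-dep2}
\end{gather}
\end{lem}

\begin{proof}
The function $g(j)=\Prob_j(\cD)$ is nonincreasing, and
$\Prob^{\theta_i}(\cD)=\E_ig$, where $\E_i$ is the average over $j=|\mu|$ under
$\Prob^{\theta_i}$. This gives \eqref{e-dep2}.

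Let $u=(g-g(M))_+$ and $v=(g-g(M))_-$. The function $u$ is nonincreasing and
vanishes for $j\ge M$. The likelihood ratio of the two laws of $j$ is proportional
to $(\theta_2/\theta_1)^{2j}$, which is increasing. Therefore
\begin{equation*}
 \E_2u\le\tfrac14\E_2(u\mid j<M)\le\tfrac14\E_1(u\mid j<M)\le\tfrac13\E_1u .
\end{equation*}
In the same way $\E_1v\le\frac13\E_2v$. Hence
$\E_1g-\E_2g\ge\frac23(\E_1u+\E_2v)$, whereas
$|\E_1g-g(M)|=|\E_1u-\E_1v|\le\E_1u+\E_2v$.
\end{proof}

\section{{\bf Proofs of the Main Theorems}}\label{s-pf}

Theorems \ref{thm1} and \ref{thm2} are contained in Theorem \ref{thm3}.

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $\kappa$ is large and $r\le\frac12\kappa^{1/3}$, as the
estimate is trivial otherwise. Let $\theta_0=M/\kappa+\kappa/4$. For
$\theta=\theta_0$, the quantities $\kappa,a,\sigma$ of \eqref{e-par} are those of
\eqref{e-const}, and
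\begin{equation*}
 \kappa\theta_0-\kappa^2/4=M,\qquad e(k)-k=m .
\end{equation*}
Below, quantities without a subscript refer to $\theta_0$. Set
\begin{equation*}
 \theta_1=\theta_0-C_1(r+1)a/\kappa,\qquad\theta_2=\theta_0+C_1(r+1)a/\kappa .
\end{equation*}
Then $\theta_i/\theta_0=1+O(C_1(r+1)/\kappa)$, and Section \ref{s-pois} applies to
both values. The main term of the mean in Lemma \ref{lem-size} has derivative
$\min(k,2\theta)$ in $\theta$. By that Lemma and Chebyshev's inequality, the
hypothesis of Lemma \ref{lem-dep} holds if $C_1$ is a large absolute constant.

Let $E_i,\sigma_i$ be the values at $\theta_i$. Since
$0\le\partial e(k)/\partial\theta\le2$ and $\max(1,a/\kappa)\le\sigma/\rho$,
\begin{equation}\label{e-shift}
 E_i-k+1+r=m+O((r+1)\sigma/\rho),\qquad\sigma_i/\sigma=1+O((r+1)/\kappa).
\end{equation}
Recall that $l_N=\mu_1+r=h_1-k+1+r$. The set $\cD=\{\mu_1+r\le m+\sigma t\}$ is
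decreasing. As $(1+|t|)F'(t)$ is bounded, \eqref{e-shift} and Lemma \ref{lem-phi}
(i) give
\begin{equation*}
 \Prob^{\theta_i}(\cD)=F(t)+O((r+1)/\rho),\qquad i=1,2,
\end{equation*}
uniformly in $t$. The estimate in the Theorem now follows from \eqref{e-dep1} and
$\rho^3\ge\kappa/2$.

Suppose that $\kappa\to\infty$ and $r=o(\kappa^{1/3})$. The joint convergence of
the rows follows in the same way from Lemma \ref{lem-phi} (iii), applied to the
decreasing sets $\{\mu_i+r\le m+\sigma t_i,\ i\le j\}$.

For the moments let $\chi=(l_N-m)/\sigma$. By \eqref{e-dep2}, \eqref{e-shift} and
Lemma \ref{lem-phi} (ii), for $t\ge2$,
\begin{equation*}
 \Prob_M(\chi>t)\le C_p\,t^{-p},\qquad
 \Prob_M(\chi\le-t)\le Ce^{-c\min(t,Y)^{3/2}} .
\end{equation*}
Moreover $l_N\ge M/k\ge m-2a$, so that $\chi\ge-2\rho^2$. As $Y=\rho^\epsilon$, we
conclude that $\Prob_M(|\chi|>t)\le C_p\,t^{-p}$ for every $p$ and all large
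$\kappa$. Every power of $\chi$ is thus uniformly integrable, and the moments
converge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The condition is sufficient by Theorem \ref{thm1}. If it fails, then $N-k$ or
$k$ is constant along a subsequence. In the first case, and also if $k=1$, the
variable $l_N$ takes a bounded number of values, and cannot have a continuous
limit law. If $k\ge2$ is constant, then $\Prob(d_N=k\mid d_N\le k)\to1$ by Regev's
asymptotics. By \'Sniady's theorem, $(l_N-N/k)/\sqrt N$ has a nondegenerate limit
law supported on $[0,\infty)$. Since $F$ has full support, the convergence of
types theorem excludes the limit $F$.

(ii) By (i) and the convergence of types, the statement holds if and only if
$\kappa\to\infty$, $\sigma\sim N^{1/6}$ and $m=2\sqrt N+o(N^{1/6})$, where $M=N-k$.
Regard $m$ as a function of $\kappa\in(0,2\sqrt M]$. At the right endpoint it has
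value $2\sqrt M$ and derivative $0$. Its second derivative is at least
$1/(4\sqrt M)$, and is $O(M^{-1/2})$ for $\kappa\ge\sqrt M$.

If $k\le2\sqrt M$, then $2\sqrt M=2\sqrt N+O(1)$, and the condition on $m$ is
equivalent to $2\sqrt N-k=o(N^{1/3})$. If $k\ge2\sqrt M$, then $m=2\sqrt{N-k}$, and
it is equivalent to $k=o(N^{2/3})$. In each case this implies the remaining
conditions.
\end{proof}

\end{document}
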